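\documentclass[12pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\ba{{\bf a}}
\def\bb{{\bf b}}
\def\bc{{\bf c}}
\def\ff{{\bf f}}
\def\bx{{\bf x}}
\def\bP{{\mathbf P}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\m{{\mathfrak m}}
\def\cF{{\mathcal F}}
\def\cT{{\mathcal T}}
\def\rH{\tilde{H}}
\def\Lc{L^\bullet}
\def\const{\underline{K}}
\def\depth{\operatorname{depth}}
\def\relint{\operatorname{rel-int}}
\newcommand{\up}[1]{^{\langle #1\rangle}}

\begin{document}

\title[Sequentially Cohen-Macaulay face rings]
{A short proof that the sequentially Cohen-Macaulay property of a face ring
is topological}
\author{Claude}
\date{Autonomous unpublished manuscript}

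\begin{abstract}
Let $R$ be a normal affine semigroup ring, and $I$ a radical monomial ideal.
Yanagawa showed that the space underlying the cell complex of $I$ determines
whether $R/I$ is sequentially Cohen-Macaulay. We give a short proof, with an
explicit criterion in singular cohomology. It uses no duality theorem, no
canonical module, and not even the Cohen-Macaulay property of $R$. The point is
that the local cohomology modules of $R/I$ are artinian and have isomorphic
components in degrees $\ba$ and $k\ba$. The same argument applies to squarefree
modules, and to ideals whose radical is $I$.
\end{abstract}
\maketitle

\section{Introduction}
We begin with the notation. Let $K$ be a field, and $C \subset \Z^d$
$(d \geq 1)$ an affine semigroup with $\Z C=\Z^d$ and $C\cap(-C)=\{0\}$. Write
$R=K[\bx^\bc \mid \bc\in C]$ for its semigroup ring, $\m$ for the monomial
maximal ideal, and $\bP=\R_{\geq 0}C$ for the cone of $C$.
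\emph{The ring $R$ is normal throughout}, that is, $C=\Z^d\cap\bP$.
``Graded'' means $\Z^d$-graded, and cohomology of spaces has coefficients in $K$
unless a sheaf is indicated.

Fix a polytope $B$ which is a cross-section of $\bP$. For a face $F\neq\{0\}$
of $\bP$, the relative interior $|F|$ of $F\cap B$ is an open cell of dimension
$\dim F-1$. An \emph{order ideal} is a non-empty set $\Delta$ of faces of $\bP$
which is closed under passing to smaller faces. It gives a subcomplex
$|\Delta|=B\cap\bigcup_{F\in\Delta}F$ of $B$, and a \emph{face ring}
$K[\Delta]=R/I_\Delta$, where $I_\Delta$ is spanned by the $\bx^\bc$ such that
$\bc$ lies in no member of $\Delta$. The $I_\Delta$ are exactly the proper
radical monomial ideals of $R$. A finitely generated graded module is
\emph{sequentially Cohen-Macaulay} if it has a finite filtration by graded
submodules whose successive quotients are Cohen-Macaulay of strictly increasing
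dimensions.

Yanagawa \cite[Theorem~4.7]{Y} proved that, for a fixed $K$, the sequentially
Cohen-Macaulay property of $K[\Delta]$ is determined by the topological space
$|\Delta|$. The Stanley-Reisner case had been observed by Stanley
\cite[p.~87]{St}. The proof in \cite{Y} applies a Cohen-Macaulay criterion for
pairs of complexes to the factors of the dimension filtration. That criterion
comes from \cite{Y6}, and rests on the theory of squarefree modules and on a
comparison of local duality with Poincar\'e-Verdier duality.

A second proof can be assembled from later work, namely, the Hochster type
formula for toric face rings \cite{BBR,IR}, its translation into local homology
by means of order complexes \cite[\S4]{IR2}, and a depth criterion of Goodarzi
\cite[\S5]{G}. The substantial step on this route is the vanishing of
$H^j_\m(K[\Delta])$ in degrees outside $-C$. Bruns, Li and R\"omer
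\cite[proof of Theorem~4.3]{BLR} deduce it from the Danilov-Stanley description
of the canonical module, local duality, and a double induction with
Mayer-Vietoris sequences (see also \cite[Proposition~4.4]{IR} and
\cite[\S4]{N}). We keep the outline of this route, but need none of these tools.

In \S2, we get the vanishing in a few lines. The complex computing local
cohomology is the same in degrees $\ba$ and $k\ba$ for all $k\geq1$, while an
artinian module vanishes far out on any ray not contained in $-\bP$. This is a
characteristic-free form of the Frobenius argument of Hochster and Roberts
\cite{HR}; similar uses of the maps $\bx^\bc\mapsto\bx^{k\bc}$ occur in
\cite{F,SW}. In the remaining degrees the complex is a cellular cochain complex,
and a radial projection identifies its cohomology.

In \S3, we deduce the main theorem (Theorem~\ref{main}). As in
\cite[\S2]{BWW} and \cite{G}, we use the subcomplexes generated by the cells of
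large dimension, so no pairs of face rings are needed. The whole proof is in
\S\S2--3. Apart from cellular cohomology and elementary facts on depth, it
quotes only the general facts (A) and (B) below.

In \S\S4--5, we show that the same argument gives the topological invariance for
squarefree modules, and the passage of the Cohen-Macaulay property from an ideal
to its monomial radical. Both results are also due to Yanagawa \cite{Y}.

\section{Local cohomology of face rings}
For an $R$-module $M$ and a face $F$ of $\bP$, let $M_F$ be the localization of
$M$ at the monomials with exponents in $F$. Choose any $\ff\in C\cap\relint F$.
For $\bc\in C\cap F$ we have $n\ff-\bc\in C\cap\relint F$ for $n\gg0$, and so
$M_F=M[\bx^{-\ff}]$. Orient the cells of $B$. \emph{Ishida's complex} $\Lc(M)$
has the terms
$$L^j(M)=\bigoplus_{\dim F=j}M_F ,$$
and its differential consists of the natural maps $M_F\to M_G$, for $F$ a facet
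of $G$, multiplied by the incidence numbers of the cells (by $1$ if $F=\{0\}$).
We use the following facts, neither of which involves normality.
\begin{itemize}
\item[(A)] $H^j(\Lc(M))\cong H^j_\m(M)$, naturally in the $R$-module $M$
(\cite[Theorem~6.2.5]{BH}). For graded $M$, we grade $H^j_\m(M)$ by this
isomorphism.
\item[(B)] If $M$ is finitely generated, then each $H^j_\m(M)$ is artinian, and
$\depth M=\inf\{\,j\mid H^j_\m(M)\neq0\,\}$ (\cite[\S3.5]{BH}).
\end{itemize}
Here depth is taken at $\m$, and the zero module has depth $\infty$.

From now on, set $A:=K[\Delta]$, $X:=|\Delta|$ and
$Y:=\bigcup_{F\in\Delta}F\subset\R^d$. By normality, $A_\bb=K\bx^\bb$ if
$\bb\in\Z^d\cap Y$, and $A_\bb=0$ otherwise. For $\ba\in\Z^d$, the space
$(A_F)_\ba$ is the direct limit of
$$A_\ba\xrightarrow{\ \bx^\ff\ }A_{\ba+\ff}\xrightarrow{\ \bx^\ff\ }
A_{\ba+2\ff}\longrightarrow\cdots,$$
and in this system every map between two non-zero terms is bijective. Hence
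\begin{equation}\label{basis}
(A_F)_\ba=\begin{cases}
K\bx^\ba & \text{if $\ba+n\ff\in Y$ for all $n\gg0$,}\\
0 & \text{otherwise.}
\end{cases}
\end{equation}
The localization maps send $\bx^\ba$ to $\bx^\ba$. So the complex $\Lc(A)_\ba$
has a basis indexed by
$$\Delta_\ba:=\{\,F\mid (A_F)_\ba\neq0\,\},$$
and the matrix entries of its differential are the incidence numbers. In
particular, it depends only on the set $\Delta_\ba$.

\begin{lem}[{cf. \cite[Theorem~4.3]{BLR}}]\label{vanish}
If $\ba\notin-C$, then $H^j_\m(A)_\ba=0$ for all $j$.
\end{lem}

\begin{proof}
Set $N:=H^j_\m(A)$, and let $k\geq1$. We have $\ba+n\ff\in Y$ if and only if
$k\ba+n(k\ff)\in Y$, and $k\ff$ can serve in place of $\ff$ in \eqref{basis}.
Thus $\Delta_\ba=\Delta_{k\ba}$, and $N_\ba\cong N_{k\ba}$.

Since $-\ba\notin\bP$, some linear form $h$ is non-negative on $\bP$ and has
$h(\ba)>0$. The submodules $\bigoplus_{h(\bb)\geq t}N_\bb$, $t=1,2,\ldots$, form
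a descending chain with zero intersection. As $N$ is artinian, one of them is
$0$. Hence $N_{k\ba}=0$ for $k\gg0$, and so $N_\ba=0$.
\end{proof}

For $p\in X$, let $X_p$ be the union of the closed cells of $X$ not containing
$p$. This subcomplex depends only on the open cell in which $p$ lies. The next
lemma is the usual radial projection.

\begin{lem}\label{retract}
$X_p$ is a deformation retract of $X\setminus\{p\}$.
\end{lem}

\begin{proof}
For $q\in X\setminus\{p\}$, let $r(q)$ be the last point of $B$ on the ray from
$p$ through $q$. If $\bP$ is defined by the linear inequalities
$h_1,\ldots,h_t\geq0$, then
$$r(q)=p+\frac{q-p}{\gamma(q)},\qquad
\gamma(q):=\max_{h_l(p)>0}\Bigl(1-\frac{h_l(q)}{h_l(p)}\Bigr).$$
Here $0<\gamma(q)\leq1$, since $B$ is bounded and $q\in B$. So $r$ is
continuous. A point of $X$ lies in $X_p$ exactly when some $h_l$ with
$h_l(p)>0$ vanishes on it. Thus, if $\gamma(q)=1$, then $r(q)=q\in X_p$, and
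every $q\in X_p$ has $\gamma(q)=1$. If $\gamma(q)<1$, then $q$ lies strictly
between $p$ and $r(q)$, so any face of $B$ containing $q$ contains both of them.
Hence the segment from $q$ to $r(q)$ lies in $X\setminus\{p\}$. Moreover
$r(q)\in X_p$, because a form $h_l$ attaining the maximum vanishes on $r(q)$.
Moving along these segments gives the deformation.
\end{proof}

Consequently, for every $p\in X$,
\begin{equation}\label{local}
H^j(X,X\setminus\{p\})\cong H^j(X,X_p),
\end{equation}
and the right side is computed by the cellular cochains on those cells of $X$
whose closures contain $p$.

\begin{dfn}
For a topological space $Z$, let $\delta(Z)$ be the infimum of the integers $j$
such that $\rH^j(Z)\neq0$, or $H^j(Z,Z\setminus\{p\})\neq0$ for some $p\in Z$.
(As usual, $\rH^{-1}(\emptyset)=K$.)
\end{dfn}

For Stanley-Reisner rings, the following formula is due to Munkres \cite{Mu}.

\begin{prop}[{cf. \cite[\S4]{IR2}}]\label{depth}
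We have $\depth K[\Delta]=\delta(|\Delta|)+1$.
\end{prop}

\begin{proof}
By Lemma~\ref{vanish}, only the degrees $-\bc$ with $\bc\in C$ matter. If
$n\ff-\bc\in\bP$, then $\bc\in F$, because $\bc+(n\ff-\bc)$ lies in the face
$F$. If $\bc\in F$, then $n\ff-\bc\in\relint F$ for $n\gg0$, and such a point is
in $Y$ exactly when $F\in\Delta$. So \eqref{basis} gives
$$\Delta_{-\bc}=\{\,F\in\Delta\mid \bc\in F\,\}.$$
This set is empty if $\bc\notin Y$. Otherwise, up to a shift by one,
$\Lc(A)_{-\bc}$ is the augmented cellular cochain complex of $X$ when $\bc=0$,
and the cellular cochain complex of $(X,X_p)$ when $\bc\neq0$, where $p$ is the
point of $B$ on the ray through $\bc$. Therefore
$$H^{j+1}_\m(A)_0\cong\rH^j(X),\qquad
H^{j+1}_\m(A)_{-\bc}\cong H^j(X,X_p)\quad(0\neq\bc\in C\cap Y).$$
Every open cell of $X$ contains such a point $p$. The formula now follows from
\eqref{local} and (B).
\end{proof}

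\begin{rem}
If $\Delta$ consists of all faces of $\bP$, then $X$ is a ball of dimension
$d-1$, and we get $\depth R=d$. So Hochster's theorem that $R$ is Cohen-Macaulay
is a by-product of the argument.
\end{rem}

\section{The sequentially Cohen-Macaulay property of $K[\Delta]$}
For a finitely generated graded module $M$ and $i\geq0$, let $M_{(i)}$ be the
largest submodule of dimension at most $i$, and put $M_{(-1)}=0$. The submodule
$M_{(i)}$ is graded, since it consists of the elements killed by a power of the
product of the associated primes $P$ of $M$ with $\dim R/P\leq i$. The next
lemma is stated in \cite{G} for standard graded algebras. We include the proof.

\begin{lem}[{cf. Goodarzi \cite[\S5]{G}}]\label{filt}
$M$ is sequentially Cohen-Macaulay if and only if $\depth M/M_{(i)}>i$ for all
$i\geq0$.
\end{lem}

\begin{proof}
(Sufficiency) In the exact sequence
$$0\to M_{(i)}/M_{(i-1)}\to M/M_{(i-1)}\to M/M_{(i)}\to0,$$
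the last two modules have depth at least $i$, hence so does the first. Its
dimension is at most $i$, so it is zero or Cohen-Macaulay of dimension $i$. Thus
the distinct $M_{(i)}$ form a filtration of the required kind.

(Necessity) Take a filtration as in the definition, and let $N$ be its largest
term with $N\subset M_{(i)}$. Then $M/N$ is an iterated extension of
Cohen-Macaulay modules of dimension $>i$, so $\depth M/N>i$. Since
$\depth M/N\leq\dim R/P$ for each associated prime $P$ of $M/N$, this module has
no non-zero submodule of dimension $\leq i$. Hence $N=M_{(i)}$.
\end{proof}

For a topological space $Z$ and $i\geq0$, let $Z\up{i}$ be the closure of
$$\{\,p\in Z\mid H^j(Z,Z\setminus\{p\})\neq0\text{ for some }j\geq i\,\}.$$

\begin{thm}[{cf. Yanagawa \cite[Theorem~4.7]{Y}}]\label{main}
Let $X=|\Delta|$. The ring $K[\Delta]$ is sequentially Cohen-Macaulay if and
only if
$$\delta(X\up{i})\geq i\qquad\text{for all $i\geq0$ with }X\up{i}\neq\emptyset.$$
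In particular, for a fixed field $K$, this property depends only on the
homeomorphism type of $X$, and not on $C$ or on the cell decomposition.
\end{thm}

\begin{proof}
If $i>\dim X$, then $A/A_{(i)}=0$, and $X\up{i}=\emptyset$ by \eqref{local}. So
let $0\leq i\leq\dim X$, and let $\Sigma$ be the order ideal generated by the
maximal members $F$ of $\Delta$ with $\dim|F|\geq i$.

The ring $A$ is reduced. Its minimal primes $P_F$, spanned by the monomials with
exponents outside $F$, correspond to the maximal members $F$ of $\Delta$, and
$\dim A/P_F=\dim|F|+1$. The annihilator of $y\in A$ is the intersection of those
$P_F$ which do not contain $y$. So $A_{(i)}$ is the intersection of the $P_F$
with $\dim|F|\geq i$, that is,
$$A/A_{(i)}=K[\Sigma].$$

Next we check that $|\Sigma|=X\up{i}$. If $H^j(X,X\setminus\{p\})\neq0$ with
$j\geq i$, then $p$ lies in a closed $j$-cell by \eqref{local}, and hence in the
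closed set $|\Sigma|$. Conversely, let $F$ be maximal in $\Delta$ with
$\dim|F|=j\geq i$, and let $p\in|F|$. Then $|F|$ is the only cell outside $X_p$,
so $H^j(X,X\setminus\{p\})\cong K$. Such points are dense in $|\Sigma|$.

Proposition~\ref{depth} now gives $\depth A/A_{(i)}=\delta(X\up{i})+1$, and
Lemma~\ref{filt} completes the proof.
\end{proof}

\section{Squarefree modules and their sheaves}
A finitely generated graded module $M$ is \emph{squarefree} (see
\cite[\S3]{Y}) if $M_\bb=0$ for $\bb\notin C$, and
$\bx^\bc:M_\bb\to M_{\bb+\bc}$ is bijective whenever $\bb,\bc\in C$ and the
points $\bb$, $\bb+\bc$ lie in the relative interior of the same face. In this
section, $M$ is a squarefree module with $I_\Delta M=0$.

Set $V_F:=(M_F)_0$; this is $0$ unless $F\in\Delta$. For
$\bb\in C\cap\relint F$, the map $y\mapsto y/\bx^\bb$ identifies $M_\bb$ with
$V_F$. Multiplications by monomials then become the natural maps $V_F\to V_G$
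for $F\subset G$. These data define the sheaf $M^+$ on $X$ of \cite[\S5]{Y}. It
is constant on $|F|$ with stalk $V_F$, and $V_F\to V_G$ is the restriction from
the open star of $|F|$ to that of $|G|$.

For a sheaf $\cF$ on $X$ and a locally closed set $U$, let $\cF_U$ be the
restriction to $U$ extended by zero. We use cellular cohomology with
coefficients (see \cite[\S6.2]{Cu}): if $U$ is an open union of cells, then
$H^*(X;(M^+)_U)$ is computed by the complex with terms
$\bigoplus_{|F|\subset U,\ \dim|F|=j}V_F$, whose differential consists of the
natural maps multiplied by the incidence numbers. We write $H^j_p$ for
cohomology with support in a point $p$.

\begin{lem}[{cf. \cite[\S3]{Y6}}]\label{sheafdepth}
Let $\cF=M^+$ and $i\geq0$. Then $\depth M>i$ if and only if the following hold.
\begin{itemize}
\item[(a)] $H^j_p(X;\cF)=0$ for all $p\in X$ and $j<i$.
\item[(b)] $H^j(X;\cF)=0$ for $0<j<i$.
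\item[(c)] The natural map $M_0\to\Gamma(X;\cF)$ is injective, and is bijective
if $i\geq1$.
\end{itemize}
\end{lem}

\begin{proof}
Let $k\geq1$. For $\bb\in C$, multiplication by $\bx^{(k-1)\bb}$ is a bijection
$\theta:M_\bb\to M_{k\bb}$. For $\bb\notin C$, both spaces are zero. Since
$\theta(\bx^\bc y)=\bx^{k\bc}\theta(y)$, the rule
$y/\bx^\bc\mapsto\theta(y)/\bx^{k\bc}$ gives an isomorphism
$\Lc(M)_\ba\cong\Lc(M)_{k\ba}$. As in Lemma~\ref{vanish}, it follows that
$H^j_\m(M)$ is concentrated in the degrees $-\bc$ with $\bc\in C$.

The space $(M_F)_{-\bc}$ is $0$ if $\bc\notin F$, and multiplication by
$\bx^\bc$ identifies it with $V_F$ if $\bc\in F$. So $H^0_\m(M)_0$ and
$H^1_\m(M)_0$ are the kernel and cokernel of the map in (c), and
$H^{j+1}_\m(M)_0\cong H^j(X;\cF)$ for $j\geq1$. For $\bc\notin Y$ the complex
$\Lc(M)_{-\bc}$ is zero. For $0\neq\bc\in Y$ we get
$H^{j+1}_\m(M)_{-\bc}\cong H^j(X;\cF_U)$, where $U=X\setminus X_p$ and $p$ is
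any point of the open cell met by the ray through $\bc$.

It remains to see that $H^j(X;\cF_U)\cong H^j_p(X;\cF)$. As $U$ is a
neighborhood of $p$, we have $H^j_p(X;\cF)=H^j_p(X;\cF_U)$. By the long exact
sequence for supports, it suffices to show $H^*(X\setminus\{p\};\cF_U)=0$. The
sheaf $\cF_U$ is a finite iterated extension of sheaves $\const_{|G|}$ with
$|G|\subset U$, where $\const$ is the constant sheaf. If $Z$ and $Z'$ are the
closure and the boundary of $|G|$, then
$0\to\const_{|G|}\to\const_{Z\cap U}\to\const_{Z'\cap U}\to0$ is exact. Finally,
for any subcomplex $W$ of $X$, either $W\cap U=\emptyset$, or $p\in W$ and
$$H^*(X\setminus\{p\};\const_{W\cap U})\cong H^*(W\setminus\{p\},W_p)=0$$
by Lemma~\ref{retract}.
\end{proof}

Following \cite{Y}, we call $M$ \emph{regular} if
$H^0_\m(M)_0=H^1_\m(M)_0=0$. By the proof above, this means that
$M_0\to\Gamma(X;M^+)$ is bijective. For $\cF=M^+$, let $\cT_i\subset\cF$ be the
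subsheaf of germs of sections whose support has topological dimension $<i$, and
set $\cF_i:=\cF/\cT_i$. The next theorem recovers the invariance statement of
\cite[Theorem~5.12]{Y}. Our criterion is different from the one given there,
which is expressed by the dualizing complex of $X$.

\begin{thm}
Assume that $M$ is regular, and set $\cF=M^+$. Then $M$ is sequentially
Cohen-Macaulay if and only if, for every $i\geq1$, the sheaf $\cF_i$ satisfies
{\rm (a)} and {\rm (b)} of Lemma~\ref{sheafdepth} and
$\Gamma(X;\cF)\to\Gamma(X;\cF_i)$ is surjective. In particular, this property
depends only on the space $X$ with the sheaf $M^+$.
\end{thm}

\begin{proof}
Let $y\in M_\bb=V_F$, where $\bb\in C\cap\relint F$, and let $S$ be the set of
faces $G\supset F$ such that $y$ has non-zero image in $V_G$. We have
$\bx^\bc y\neq0$ exactly when $\bc$ lies in a member of $S$. Hence
$y\in M_{(i)}$ if and only if $\dim G\leq i$ for all $G\in S$. This condition on
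$y\in V_F$ does not involve $\bb$, so $M_{(i)}$ and $N:=M/M_{(i)}$ are
squarefree. If $F\neq\{0\}$, then $y$ defines a section of $\cF$ on the open
star of $|F|$ with support $\bigcup_{G\in S}|G|$, and each of these cells has
$|F|$ in its closure. Therefore $(M_{(i)})^+=\cT_i$ and $N^+=\cF_i$.

We always have $\depth N>0$, which settles the case $i=0$ of Lemma~\ref{filt}.
It also shows that $N_0\to\Gamma(X;\cF_i)$ is injective. The image of this map
is the image of $M_0=\Gamma(X;\cF)$. So, for $i\geq1$, condition (c) for $N$ is
the surjectivity in the statement. Now apply Lemmas~\ref{filt}
and~\ref{sheafdepth}.
\end{proof}

\section{Ideals with a monomial radical}
For polynomial rings, the following result is due to Herzog, Takayama and Terai
\cite[Remark~2.7]{HTT}. Their proof, like its extension in \cite{Y}, uses
duality and the injectivity of a map from Ext to local cohomology with monomial
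support. Lemma~\ref{vanish} gives it directly.

\begin{prop}[{cf. \cite[Theorem~6.1]{Y}}]
Let $I\subset R$ be an ideal, not necessarily graded, with $\sqrt I=I_\Delta$.
Then $H^j_\m(R/I)\to H^j_\m(K[\Delta])$ is surjective for all $j$. In
particular, if $(R/I)_\m$ is Cohen-Macaulay, then so is $K[\Delta]$.
\end{prop}

\begin{proof}
Choose a power $J$ of $I_\Delta$ with $J\subset I$, and let $\bc\in C$. The
space $((R/J)_F)_{-\bc}$ has dimension at most $1$. It vanishes if
$\bc\notin F$, and also if $F\notin\Delta$, since then $\bx^\ff$ is nilpotent in
$R/J$. If $\bc\in F\in\Delta$, it maps onto $(A_F)_{-\bc}\cong K$. Hence
$\Lc(R/J)_{-\bc}\to\Lc(A)_{-\bc}$ is an isomorphism. By Lemma~\ref{vanish}, the
map $H^j_\m(R/J)\to H^j_\m(A)$ is surjective, and it factors through
$H^j_\m(R/I)$. The last assertion follows from (B), as
$\dim(R/I)_\m=\dim A$.
\end{proof}

\end{document}
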